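\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\area}{\operatorname{area}}

\title{Exact thresholds, measure and emission law for autoresonant trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study all solutions of the primary resonance equation with a growing
detuning $\omega(\tau)$ and a variable driving amplitude $F(\tau)$. For a wide
class of coefficients we prove that the measure of autoresonant initial data
equals the limiting area of the oscillation region. For $\omega=\lambda^2\tau^{2a}$
and $F=f\tau^b$ we find necessary and sufficient conditions for autoresonance,
including the boundary cases. Above the threshold the measure is infinite,
finite or zero according to the sign of $a+b$. For $a+b<0$ the data that are
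never emitted from the resonance form a set of dimension one, and we obtain
the asymptotics of the survival probability and of the distribution of the
final amplitude.
\end{abstract}

\bigskip
\noindent{\Large\bf Introduction}
\bigskip

A nonlinear oscillator can keep its phase locked to a drive with drifting
frequency, and so gain a large amplitude from a small force. This effect,
called autoresonance, goes back to accelerator theory \cite{Veksler,McMillan}
and now appears in many parts of physics \cite{FajansFriedland}.

For a weakly nonlinear oscillator, averaging over the fast oscillations leads
to the primary resonance equation (see \cite{Kalyakin2008})
\begin{equation}
i\Psi'+\bigl(\omega(\tau)-|\Psi|^2\bigr)\Psi=F(\tau),\qquad \tau\ge\tau_0>0 .
\label{main}
\end{equation}
We call a solution \emph{autoresonant} if $|\Psi|^2/\omega\to1$ as
$\tau\to\infty$. The set of initial values $\Psi(\tau_0)$ of such solutions is
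denoted by $\mathcal A\subset\mathbb C$, and $\mes$ is planar Lebesgue measure.
The principal example is
\begin{equation}
\omega=\lambda^2\tau^{2a},\qquad F=f\tau^b,\qquad a,\lambda,f>0,\quad b\in\mathbb R .
\label{power}
\end{equation}

Most is known for $a=1/2$, $b=0$. Families of growing and of bounded solutions
were constructed by Kalyakin \cite{Kalyakin2003,Kalyakin2008}, their stability
was studied in \cite{KalyakinSultanov}, and scattering at the separatrix in
\cite{KiselevTarkhanov}. Sultanov \cite{SultanovPhysD,SultanovChirp} obtained
existence and local stability of phase-locked solutions in models with
combined or decaying excitation. In adiabatic theory, capture and escape are
governed by the change of the area inside the separatrix
\cite{Neishtadt1975,HenrardLemaitre,NVA}. The justification of that theory
\cite{Neishtadt2017} concerns a small parameter and a finite interval of slow
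time. It does not determine which solutions stay in resonance forever.

The closest work is that of Kiselev \cite{Kiselev2018}, which continues
\cite{Kiselev2013}. For the coefficients (\ref{power}) it gives the necessary
condition $a-1\le b\le3a$ and constructs two formal slowly varying solutions.
By formal asymptotic arguments it finds that one of them is stable for
$a+b>0$, describes emission of trajectories from the resonance, and finds that
the area of the resonant region has order $\tau^{(a+b)/2}$.

In this work we solve the global problem for (\ref{main}). Put
$w=(2F\sqrt\omega)^{1/2}$ and $m=\lim\omega'/w^2$. Under the conditions (H1)
and (H2) of section~\ref{secScales}, which do not require power laws, we prove
\begin{equation}
\mes\mathcal A=\tfrac12A(m)\lim_{\tau\to\infty}w(\tau).
\label{formula}
\end{equation}
Here $A(m)$ is the area of the oscillation region of a pendulum with torque
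$m$, and $A(0)=16$. For the coefficients (\ref{power}) we prove the following.
\begin{itemize}
\item Autoresonant solutions exist if and only if $a-1<b<3a$, or $b=a-1$ and
$f\ge a\lambda$.
\item For $a-1<b<3a$ the measure of $\mathcal A$ is infinite if $a+b>0$, equals
$8\sqrt{2f\lambda}$ if $a+b=0$, and is zero if $a+b<0$. The line $b=a-1$ is
settled as well.
\item For $a-1<b<-a$ the set $\mathcal A$ consists of one point $z_*$ and
countably many arcs. For random initial data with a compactly supported
continuous density $g$, the probability of not being emitted by time $t$ is
$8\sqrt{2f\lambda}\,(g(z_*)+o(1))\,t^{(a+b)/2}$. The final amplitude has an
explicit power tail.
\end{itemize}

These results also correct Theorem~4 and the conclusions of \cite{Kiselev2018},
where capture and emission are distinguished by the sign of $a-b$. The
intermediate quantity $\nu-4q$ of that paper equals $-(a+b)/(2a+1)$, so the
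error lies in the last substitution. For example, $(a,b)=(1/2,1)$ gives
capture of a set of infinite measure, and $(a,b)=(1/4,-1/2)$ gives emission of
almost every trajectory.

We use several known ideas. Measuring the energy from the frozen saddle and
counting phase volume come from \cite{Neishtadt1975}. The reduction to a
pendulum with torque and weak friction is used in
\cite{KiselevTarkhanov,Kiselev2018}, and Lyapunov functions with a small cross
term in \cite{KalyakinSultanov,SultanovPhysD}. What makes the argument global
is estimate (\ref{key}) below. It shows that at large times each separatrix can
be crossed in one direction only, with no exceptional set of trajectories.

The paper is arranged as follows. Section~\ref{secScales} introduces the scales
and the conditions. In section~\ref{secCrossing} we follow an arbitrary
solution across the separatrices, and in section~\ref{secPendulum} we pass to
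the pendulum. Section~\ref{secThreshold} gives the thresholds and
section~\ref{secMeasure} gives the measure. In section~\ref{secSlow} we find
the limiting behaviour of autoresonant solutions. The emission law is derived
in section~\ref{secEmission}. Each statement is placed after its proof.

\section{Scales of the primary resonance equation}
\label{secScales}

Let $\omega$ and $F$ be positive $C^2$ functions. For
$\Psi=x+iy=|\Psi|e^{i\alpha}$, equation (\ref{main}) reads
\[
x'=\tfrac12H_y,\qquad y'=-\tfrac12H_x,\qquad
H=\tfrac12(|\Psi|^2-\omega)^2+2Fx,
\]
or, where $\Psi\ne0$,
\begin{equation}
|\Psi|'=-F\sin\alpha,\qquad \alpha'=\omega-|\Psi|^2-\frac{F\cos\alpha}{|\Psi|}.
\label{polar}
\end{equation}
Hence all solutions are global and the flow preserves area. Define
\[
w=(2F\sqrt\omega)^{1/2},\qquad \delta=\frac w\omega,\qquad
\mu=\frac{\omega'}{w^2}=\frac{(\sqrt\omega)'}{F},\qquad
P=\frac{|\Psi|^2-\omega}{w}.
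\]
The function $w$ measures the width of the resonance in the variable
$|\Psi|^2$, and $dx\,dy=\frac12w\,d\alpha\,dP$. We use two conditions.
\begin{itemize}
\item[(H1)] $\omega'>0$, $\omega\to\infty$ and $w'=o(\omega')$.
\item[(H2)] $\mu\to m\in[0,1)$, $w$ is monotone for large $\tau$, and
$\int^\infty(|\mu'|+|w'|/\omega)\,d\tau<\infty$.
\end{itemize}
Condition (H1) says that the resonance moves faster than its width changes. By
l'H\^opital's rule it implies $\varepsilon:=\delta+|w'|/\omega'\to0$.

For the coefficients (\ref{power}),
\[
w=\sqrt{2f\lambda}\,\tau^{(a+b)/2},\qquad
\delta=\sqrt{2f/\lambda^3}\,\tau^{(b-3a)/2},\qquad
\mu=\frac{a\lambda}{f}\,\tau^{a-1-b}.
\]
So (H1) means $b<3a$, and (H1), (H2) together mean
\begin{equation}
a-1<b<3a\quad(m=0)\qquad\text{or}\qquad b=a-1,\ f>a\lambda\quad(m=a\lambda/f).
\label{range}
\end{equation}

Assume (H1). The equilibria of the equation with frozen $\tau$ are the roots of
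$(\omega-x^2)x=F=\frac12\delta^2\omega^{3/2}$. For large $\tau$ two of them are
\[
X=\sqrt\omega\,\chi(\delta^2),\qquad x_0=\sqrt\omega\,\delta^2\chi_0(\delta^2),
\]
where $\chi,\chi_0$ are analytic, $\chi(0)=1$ and $\chi_0(0)=1/2$. The point
$X$ is the saddle. Since $\delta'=(w'-\delta\omega')/\omega=o(\omega'/\omega)$,
we have $X'>0$ for large $\tau$. We put
\[
c=\omega-X^2=\frac FX=\frac{w^2}{2\omega}\bigl(1+O(\delta^2)\bigr).
\]
In sections \ref{secCrossing}, \ref{secPendulum} and \ref{secEmission} the
constants $C$ and those in $O(\cdot)$ do not depend on the solution.

\section{Crossing of the separatrices}
\label{secCrossing}

Assume (H1). Let us compare the energy of a solution with that of the saddle.
Put $D=|\Psi|^2-X^2$ and $G=H(\Psi,\tau)-H(X,\tau)$. From $F=cX$ and
$2X(x-X)=D-|\Psi-X|^2$ we get
\begin{equation}
G=\tfrac12D^2-c|\Psi-X|^2 .
\label{G}
\end{equation}
The flow is Hamiltonian and $X$ is a critical point of $H$. Therefore, along a
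solution,
\begin{equation}
G'=-\omega'D+2F'(x-X)=-\omega'D+\frac{F'}{F}\,c\,\bigl(D-|\Psi-X|^2\bigr).
\label{Gprime}
\end{equation}

Let $G\ge0$. We claim that $c|\Psi-X|^2\le Cw|D|$. If $|D|\le\omega$, multiply
the inequalities $\sqrt c\,|\Psi-X|\le|D|$ and
$\sqrt c\,|\Psi-X|\le3\sqrt{c\omega}$. If $|D|\ge\omega$, use
$|\Psi-X|^2\le2|D|+4\omega\le6|D|$ and $c=O(w)$. Moreover,
$wF'/F=2w'-\delta\omega'/2=O(\varepsilon\omega')$. So (\ref{Gprime}) gives
\begin{equation}
G'=-\omega'D\,\bigl(1+O(\varepsilon)\bigr)\qquad
\text{uniformly on the whole set }\{G\ge0\}.
\label{key}
\end{equation}

By (\ref{G}), $D\ne0$ wherever $G>0$. Thus the plane splits into the outer
region, the crescent and the inner region:
\[
\mathcal O=\{G>0,\ D>0\},\qquad \mathcal C=\{G\le0\},\qquad
\mathcal I=\{G>0,\ D<0\}.
\]
In $\mathcal C$ we have $D^2\le2c(2|D|+4\omega)$, so $P$ is bounded there. For
bounded $P$,
\begin{equation}
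G/w^2=\tfrac12P^2+\cos\alpha-1+O(\delta).
\label{Gscaled}
\end{equation}
The set $\{P^2/2+\cos\alpha\le1,\ 0\le\alpha\le2\pi\}$ has area $16$. Hence
$\mes\mathcal C(\tau)\sim8w(\tau)$.

Fix $\tau_1\ge\max(\tau_0,1)$ such that for $\tau\ge\tau_1$ the last factor in
(\ref{key}) exceeds $1/2$, $X'>0$, $2c<X^2$, and $|P|<3$ in $\mathcal C$. Where
$G>0$ put $R=\sqrt{2G}$. Then $R\le|D|$ and
\begin{equation}
R'=-\omega'\frac DR\bigl(1+O(\varepsilon)\bigr).
\label{R}
\end{equation}

\emph{The outer region.} Here $R'\le-\omega'/2$. A solution which is in
$\mathcal O$ at a time $\tau$ was therefore in $\mathcal O$ on all of
$[\tau_1,\tau]$, and $\omega(\tau)-\omega(\tau_1)\le2R(\tau_1)$. So for every
bounded set $B$ of initial data there is a time $t_B$ after which no solution
from $B$ is in $\mathcal O$.

\emph{The inner region.} Here $R$ increases, so a solution cannot leave
$\mathcal I$. Define the \emph{emission time}
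\[
T=\inf\{\tau\ge\tau_1:\ \Psi(\tau)\in\mathcal I(\tau)\}\in[\tau_1,\infty].
\]
If $T<\infty$, then (\ref{R}) gives $R(\tau)\ge\int_T^\tau(1-C\varepsilon)\,d\omega$.
Since $|\Psi|^2\le\omega-R$ in $\mathcal I$, we obtain
\begin{equation}
|\Psi(\tau)|^2\le\omega(T)+C\int_T^\tau\varepsilon\,d\omega=o(\omega(\tau)).
\label{inner}
\end{equation}

\emph{The crescent.} A solution from $B$ with $T>t$ is in $\mathcal C$ on
$[t_B,t]$. On the half-axis $x\ge0$, $y=0$ we have
$G=\frac12(x-X)^2((x+X)^2-2c)$, so $\mathcal C$ meets this half-axis only at
$X$. If $\Psi(\tau_2)=X(\tau_2)$, then $\Psi'(\tau_2)=0$, and as
$\Delta=\tau-\tau_2\downarrow0$,
\[
D\sim-2XX'\Delta<0,\qquad G\sim(2X^2-c)X'^2\Delta^2>0 .
\]
This forces $T\le\tau_2$. Hence on $[t_B,t]$ the solution does not meet the
half-axis, and
\begin{equation}
\xi:=(\alpha,P)\in Q:=[0,2\pi]\times[-3,3].
\label{box}
\end{equation}

It follows that the autoresonant solutions are exactly those with $T=\infty$.
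The condition $T<\infty$ is open. Finally, the flow maps $\mathcal A\cap B$
into $\mathcal C(t)$ for all $t\ge t_B$ and preserves area. We have proved the
following.

\begin{theorem}\label{thAlt}
Assume (H1). For every solution, either $T<\infty$ and $|\Psi|^2/\omega\to0$,
or $T=\infty$, $|\Psi|^2=\omega+O(w)$ and $\arg\Psi$ is bounded for large
$\tau$. The set $\mathcal A$ is closed and
\[
\mes\mathcal A\le8\liminf_{\tau\to\infty}w(\tau).
\]
In particular, almost every solution is emitted if $\liminf F\sqrt\omega=0$.
\end{theorem}

\section{Reduction to a pendulum}
\label{secPendulum}

Assume (H1) and $\mu\to m\le1$. Introduce a new time by $ds=w\,d\tau$ and denote
$d/ds$ by a dot. We label an instant by either $\tau$ or $s$. Since
$ds=d\omega/(\mu\delta\omega)$, we have $s\to\infty$. System (\ref{polar})
becomes exactly
\begin{equation}
\dot\alpha=-K_P,\qquad \dot P=K_\alpha-\gamma P,\qquad
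K=\tfrac12P^2+\sqrt{1+\delta P}\,\cos\alpha-\mu\alpha ,
\label{pend}
\end{equation}
where $\gamma=\dot w/w=\mu w'/\omega'\to0$. The limit system is the pendulum
with torque, whose energy is
\[
K_0=\tfrac12P^2+U(\alpha),\qquad U=\cos\alpha-m\alpha .
\]
On intervals of fixed length, late pieces of trajectories in $Q$ are uniformly
close to orbits of this pendulum. The limit set of a trajectory staying in $Q$
is compact, connected and invariant for the pendulum \cite{Markus}.

Now assume (H2). The pendulum has a centre at $\alpha_c=\pi+\arcsin m$ and a
saddle at $\alpha_h=2\pi-\arcsin m$. Put $E_c=U(\alpha_c)$ and
$E_h=U(\alpha_h)$. The oscillation region and its area are
\[
W=\{0<\alpha<\alpha_h,\ K_0<E_h\},\qquad
A(m)=2\int_0^{\alpha_h}\sqrt{2\,(E_h-U(\alpha))_+}\;d\alpha .
\]
For $E_c<E<E_h$ let $W_E=W\cap\{K_0\le E\}$. This is a compact subset of the
interior of $Q$. On it $P^2/2+\cos\alpha\le E+m\alpha_h<1$, so by
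(\ref{Gscaled}) we have $G<0$ on $W_E$ at large times.

Along a trajectory in $Q$,
\begin{equation}
\dot K=-\gamma PK_P+\dot\delta K_\delta-\dot\mu\alpha
=-\gamma P^2+O\bigl(|\gamma|\delta+|\dot\delta|+|\dot\mu|\bigr).
\label{energy}
\end{equation}
The remainder is integrable. Indeed, $|\gamma|\delta\,ds=|w'|\,d\tau/\omega$.
Also $\delta'=w'/\omega-\delta\omega'/\omega$, where the first term is
integrable and the second has one sign; as $\delta\to0$, the second is
integrable too.

If $w$ is nondecreasing or has a positive limit, then the negative part of
$\gamma$ is integrable. So $K$ can increase only by $o(1)$ after a large time.
If $w$ is nonincreasing, then $K$ can decrease only by $o(1)$ after a large
time. Since $K-K_0\to0$ uniformly on $Q$, we obtain a trapping property.

\begin{lemma}\label{lemTrap}
Assume (H1), (H2) and $E_c<E<E'<E_h$. There is a time $s_*$ such that, for any
solution lying in $W_E$ at a time $s'\ge s_*$:

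(i) if $\lim w>0$, the solution lies in $W_{E'}$ for all $s\ge s'$;

(ii) if $w$ is nonincreasing, the solution lies in $W_{E'}$ for $s_*\le s\le s'$.
\end{lemma}

We also need a bound from above. Let $Q_-$ be the compact set of points whose
backward pendulum orbit stays in $Q$. Such an orbit is periodic or tends to an
equilibrium in backward time. So $W\subset Q_-\subset W\cup\{K_0=E_h\}$ and
$\area Q_-=A(m)$.

Let $S(t)\subset Q$ be the set of positions at time $t$ of the solutions from a
bounded set $B$ with $T>t$. By (\ref{box}) these solutions have been in $Q$
since the time $t_B$. So every limit point of $S(t)$ as $t\to\infty$ belongs to
$Q_-$, and $S(t)$ eventually lies in any given neighbourhood of $Q_-$.
Conservation of area now gives the bound.

\begin{lemma}\label{lemUpper}
Assume (H1), (H2). For bounded $B$, as $t\to\infty$,
\[
\mes\{\Psi(\tau_0)\in B:\ T>t\}\le\tfrac12w(t)\bigl(A(m)+o(1)\bigr).
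\]
\end{lemma}

\section{Threshold values of chirp and amplitude}
\label{secThreshold}

Under (H1) and (H2) autoresonant solutions exist. If $\lim w>0$, this is
Lemma~\ref{lemTrap}(i). Otherwise take solutions lying in $W_E$ at times
tending to infinity. By Lemma~\ref{lemTrap}(ii) their values at $s_*$ have a
limit point, and the solution through it stays in $W_{E'}$ forever. This covers
the range (\ref{range}). Let us examine the remaining values of the parameters
in (\ref{power}).

\emph{A weak drive.} By (\ref{polar}), $|\Psi|\le|\Psi(\tau_0)|+\int F\,d\tau$.
If $b<a-1$, or $b=a-1$ and $f<a\lambda$, this gives
$\limsup|\Psi|/\sqrt\omega<1$.

\emph{A strong drive.} Let $b\ge3a$ and $z=\Psi/\sqrt\omega$. Then
\[
z'=-i\omega(|z|^2-1)z-\frac{iF}{\sqrt\omega}-\frac{az}{\tau}.
\]
Here $\omega=O(F/\sqrt\omega)$ and $1/\tau=o(F/\sqrt\omega)$. If $|z|\to1$, then
$z'=(-i+o(1))F/\sqrt\omega$, so $z$ is unbounded. This is a contradiction.

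\emph{The critical drive.} Let $b=a-1$ and $f=a\lambda$, that is,
$F=(\sqrt\omega)'$ and $\mu\equiv1$. Then $\Psi=-i\sqrt\omega$ is an exact
autoresonant solution. Consider any other one. For the limit pendulum
$\dot P=-1-\sin\alpha\le0$ and $\dot\alpha=-P$, so its only complete orbit in
$Q$ is the point $(3\pi/2,0)$. Hence $\alpha\to3\pi/2$. For
$Z=\sqrt\omega-|\Psi|$ we get
\[
Z'=F(1+\sin\alpha)\ge\frac{Fx^2}{2|\Psi|^2},\qquad
x'=(|\Psi|^2-\omega)y=(2+o(1))\,\omega Z .
\]
The monotone function $Z$ tends to $0$, since otherwise $|x|$ would grow at
least like $\tau^{2a+1}$, whereas $|x|=O(\tau^a)$. So $Z\le0$ and $x$ is
nonincreasing for large $\tau$. If $x$ did not tend to $0$, we would have in
turn $Z'\ge\tau^{-a-1}/C$, $Z\le-\tau^{-a}/C$ and $x'\le-\tau^a/C$. This again
contradicts $|x|=O(\tau^a)$. Thus $\Psi+i\sqrt\omega\to0$.

For any $\eta>0$, the set $\mathcal A$ is therefore covered by the increasing
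sets of initial data with $|\Psi+i\sqrt\omega|\le\eta$ for all $\tau\ge n$. Each
of them has measure at most $\pi\eta^2$.

\begin{theorem}\label{thThreshold}
For the coefficients (\ref{power}), autoresonant solutions exist if and only if
\[
a-1<b<3a,\qquad\text{or}\qquad b=a-1\ \text{ and }\ f\ge a\lambda .
\]
If $b=a-1$ and $f=a\lambda$, all of them satisfy $\Psi+i\lambda\tau^a\to0$, and
$\mes\mathcal A=0$.
\end{theorem}

\section{Measure of autoresonant solutions}
\label{secMeasure}

Assume (H1), (H2) and put $w_\infty=\lim w\in[0,\infty]$. If $w_\infty=0$, then
$\mes\mathcal A=0$ by Theorem~\ref{thAlt}. If $w_\infty>0$, then by
Lemma~\ref{lemTrap}(i) all solutions lying in $W_E$ at a large time $t$ are
autoresonant. So $\mes\mathcal A\ge\frac12w(t)\area W_E$. Letting $t\to\infty$
and then $E\to E_h$, we get $\mes\mathcal A\ge\frac12A(m)w_\infty$. For finite
$w_\infty$, Lemma~\ref{lemUpper} gives the opposite inequality for
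$\mathcal A\cap B$ with every bounded $B$.

\begin{theorem}\label{thMeasure}
Under (H1) and (H2), formula (\ref{formula}) holds. In particular, for the
coefficients (\ref{power}) in the range (\ref{range}),
\[
\mes\mathcal A=
\begin{cases}
\infty, & a+b>0,\\[2pt]
\frac12A(m)\sqrt{2f\lambda}, & a+b=0,\\[2pt]
0, & a+b<0 .
\end{cases}
\]
\end{theorem}

On the line $a+b=0$ the measure is $8\sqrt{2f\lambda}$ for $a<1/2$. For $a=1/2$
it is $\frac12A(\lambda/2f)\sqrt{2f\lambda}$ when $f>\lambda/2$. The theorem
also resolves finer scales. For $\omega=\tau^{2a}$, $F=\tau^{-a}(\ln\tau)^j$,
$a<1/2$ and $\tau_0>1$, the measure is infinite for $j>0$ and zero for $j<0$.

\section{Limiting behaviour of autoresonant solutions}
\label{secSlow}

In this section the coefficients are (\ref{power}) in the range (\ref{range}),
so $a+b>-1$. We take $s=2\tau w/(2+a+b)$. Then
\[
\gamma=\frac\kappa s,\qquad \kappa=\frac{a+b}{2+a+b},\qquad
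\mu\delta=\frac{\mathrm{const}}{s}.
\]
Choose $\sigma\in(0,1)$ such that $\delta$ and $\mu-m$ are $O(s^{-\sigma})$.
Their $j$-th derivatives are $O(s^{-\sigma-j})$, and $\mu\ge s^{\sigma-1}/C$.

Let $\xi_c(s)$ and $\xi_h(s)$ be the critical points of $K(\cdot,s)$ near
$(\alpha_c,0)$ and $(\alpha_h,0)$. They are analytic in $(\delta,\mu)$, and
their $P$-components are $O(\delta)$.

Let $\xi(s)$ be an autoresonant solution. Since $K$ is bounded on $Q$ and
$\gamma$ has one sign, (\ref{energy}) shows that $K$ has a limit $E$. For
$\kappa\ne0$ it also shows that $\int^\infty P^2\,ds/s<\infty$. The limit set
consists of complete pendulum orbits in $Q$, so it lies in
$\overline W\cap\{K_0=E\}$. If $E_c<E<E_h$, it is a closed orbit, and then the
last integral diverges. Hence for $\kappa\ne0$ either $\xi$ tends to the
centre, or its limit set lies in $\partial W$.

\subsection{Solutions near the separatrix}

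Let $\kappa\ne0$ and let the limit set lie in $\partial W$. We show that $\xi$
tends to a saddle. Suppose that it does not. Then it runs around $\partial W$
infinitely many times. Let $N$ be a small disc about $(\alpha_h,0)$, and let
$s_n<e_n$ be the successive times of entrance to $N$ and exit from it. For
$m=0$ the boundary $\partial W$ contains a second saddle $(0,0)$; let $N'$ be a
similar disc about it. On each turn the time spent outside these discs is
bounded.

The function $h=K(\xi,s)-K(\xi_h,s)$ tends to zero. Since $P=K_P+O(\delta)$ and
$K_P=O(|\xi-\xi_h|)$, the first equality in (\ref{energy}) gives
\begin{equation}
\dot h=-\frac\kappa sK_P^2+O\bigl(s^{-1-\sigma}|\xi-\xi_h|\bigr).
\label{h}
\end{equation}

In $N$ the difference $\xi-\xi_h$ satisfies a linear system whose matrix is
close to a constant hyperbolic one, with a free term $O(s^{-1-\sigma})$. Apply
variation of constants forward to the stable component and backward to the
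unstable one. On any interval $[s',s'']$ spent in $N$ this gives
\begin{equation}
|\xi-\xi_h|\le C\bigl(e^{-\beta(s-s')}+e^{-\beta(s''-s)}+s^{-1-\sigma}\bigr)
\label{dich}
\end{equation}
with a fixed $\beta>0$. The same holds in $N'$ with $\xi_h-(2\pi,0)$ in place of
$\xi_h$.

Put $\ell_n=\beta^{-1}\ln e_n$ and call the $n$-th passage \emph{long} if
$e_n-s_n>2\ell_n$. In a long passage put $t_n=e_n-\ell_n$. By (\ref{dich}),
$|h(t_n)|\le Ce_n^{-2}$. In any other passage choose a time $t_n$ at which
$\dot\alpha=-K_P=0$; it exists because $\dot\alpha$ changes sign in $N$. On the
curve $K_P=0$ in $N$ the function $K$ is maximal at $\xi_h$, so $h(t_n)\le0$.
In both cases
\begin{equation}
e_n-t_n\le2\ell_n,\qquad h(t_n)\le Ce_n^{-2}.
\label{tn}
\end{equation}

Next, $s_{n+1}-e_n=O(\ell_n)$. This is clear for $m>0$. For $m=0$, suppose that
the solution spends more than $2\ell_n$ in $N'$. Note that
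$K(\alpha-2\pi,P,s)=K(\alpha,P,s)+2\pi\mu$. By (\ref{dich}), at time $\ell_n$
after the entrance to $N'$ we have
$h=2\pi\mu+O(e_n^{-2})\ge e_n^{\sigma-1}/C$. But (\ref{tn}) and $\dot h=O(1/s)$
give $h\le C\ell_n/e_n$ at that time. For large $n$ this is a contradiction.

We can now integrate (\ref{h}). By (\ref{dich}) the remainder contributes
$O(s_n^{-1-\sigma})$ on $[s_n,e_n]$, however long this interval is. On
$[t_n,s_{n+1}]$ it contributes $O(e_n^{-1-\sigma}\ln e_n)$. On each of the
intervals $[s_n,s_n+1]$ and $[e_n,e_n+1]$ the solution follows a fixed arc of
$\partial W$, so $\int K_P^2\,ds\ge1/C$ there. Hence, for large $n$,
\begin{equation}
\frac{h(s_n)-h(s_{n+1})}{\kappa}\ge\frac1{Cs_n},\qquad
\frac{h(t_n)-h(s_{n+1})}{\kappa}\ge\frac1{Ce_n}.
\label{kicks}
\end{equation}

If $\kappa>0$, then (\ref{tn}) and (\ref{kicks}) show that $h(s_n)$ is
eventually negative and decreasing. This contradicts $h\to0$.

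If $\kappa<0$, then $h(s_n)$ increases to zero and $\sum1/s_n<\infty$. A late
long passage would give $h(s_{n+1})>0$ by the second inequality in
(\ref{kicks}), so there are no such passages. Then $s_{n+1}-s_n=O(\ln s_n)$.
Hence $s_n=O(n\ln n)$ and $\sum1/s_n=\infty$, again a contradiction.

\subsection{Slowly varying solutions}

Consider first the saddle, taking $\alpha$ modulo $2\pi$. Solve the same
variation of constants equations by contraction on $[s',\infty)$. This is the
usual construction of a stable manifold \cite[Ch.~13]{CL}. For large $s'$ it
shows that the values at $s'$ of the solutions staying near the saddle form a
$C^1$ arc, and that these solutions tend to the saddle. So the initial data of
all solutions tending to the saddle form a nonempty countable union of $C^1$
arcs.

Consider now the centre. For $\kappa>0$ the solutions tending to it form an open
set, by Lemma~\ref{lemTrap}(i). For $\kappa<0$ the solution found in
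section~\ref{secThreshold} stays in $W_{E'}$, so it tends to the centre. Let us
prove that there is no other such solution.

Write $\nabla^\perp K=(-K_P,K_\alpha)$. Let $\bar\xi(s)=(\bar\alpha,\bar P)$ be a
curve for which $\bar\xi-\xi_c$ and $\dot{\bar\xi}$ are $O(s^{-1-\sigma})$.
Denote its residual in (\ref{pend}) by
$r=\nabla^\perp K(\bar\xi)-\gamma\,(0,\bar P)-\dot{\bar\xi}$. For a solution
$\xi$ tending to the centre put $\eta=(\eta_1,\eta_2)=\xi-\bar\xi$ and
\[
\widetilde K=K(\bar\xi+\eta)-K(\bar\xi)-\nabla K(\bar\xi)\cdot\eta,\qquad
V=\widetilde K-\tfrac12\gamma\eta_1\eta_2 .
\]
Then $\dot\eta=\nabla^\perp\widetilde K-\gamma\,(0,\eta_2)+r$ and
$\partial_s\widetilde K=O(s^{-1-\sigma}|\eta|^2)$. With $k=\sqrt{1-m^2}$ we have
$V\sim\frac12(k\eta_1^2+\eta_2^2)$ and
\begin{align*}
\dot V&=-\gamma\eta_2^2-\tfrac12\gamma(k\eta_1^2-\eta_2^2)+o(V/s)+O(|r|\sqrt V)\\
&=-\frac{\kappa+o(1)}{s}\,V+O(|r|\sqrt V).
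\end{align*}
Since $\kappa<0$ and $V\to0$, it follows that for large $s$
\begin{equation}
|\eta(s)|\le C\int_s^\infty|r|\,ds .
\label{eta}
\end{equation}

First define $\bar\xi$ from the equation
$\nabla^\perp K(\bar\xi,s)=\dot\xi_c+\gamma\,(0,P_c)$, where $P_c$ is the second
component of $\xi_c$. By the implicit function theorem
$\bar\xi-\xi_c=O(s^{-1-\sigma})$, with derivative $O(s^{-2-\sigma})$. Hence
$r=O(s^{-2-\sigma})$. By (\ref{eta}), every solution tending to the centre
equals $\xi_c+O(s^{-1-\sigma})$, and by (\ref{pend}) its derivative is
$O(s^{-1-\sigma})$. We may therefore take one such solution as $\bar\xi$. Then
$r=0$, and (\ref{eta}) proves uniqueness.

Finally, let $\kappa=0$, so that $w$ is constant. By conservation of area, the
solutions approaching the centre or $\partial W$ form a set of measure zero.

\begin{theorem}\label{thLimit}
Let the coefficients be (\ref{power}) in the range (\ref{range}).

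If $a+b\ne0$, then every autoresonant solution has $|\Psi|^2=\omega+o(w)$, and
its phase tends, modulo $2\pi$, either to $\pi+\arcsin m$ or to $-\arcsin m$.
The initial data of the second kind form a nonempty countable union of $C^1$
arcs. Those of the first kind form an open set of infinite measure for $a+b>0$,
and a single point $z_*$ for $a+b<0$. In the latter case $\mathcal A$ has
Hausdorff dimension one.

If $a+b=0$, then for almost every autoresonant solution $(\alpha,P)$ approaches
a nonconstant periodic orbit of the pendulum.
\end{theorem}

\section{Emission of trajectories from the resonance}
\label{secEmission}

\subsection{Amplitude after emission}

Let the coefficients be (\ref{power}) with $b<3a$, and let $T<\infty$. Fix
$\nu$ with $0<\nu<\min(1,2a,(3a-b)/2)$. Put $\zeta=\Psi-x_0=u+iy$, where
$x_0\sim F/\omega$ is the equilibrium from section~\ref{secScales}. By
(\ref{inner}),
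\begin{equation}
(x_0+|\zeta|)^2/\omega\le C(T/\tau)^\nu,\qquad \tau\ge T .
\label{small}
\end{equation}
Put $c_0=\omega-x_0^2$ and $D_0=2x_0u+|\zeta|^2$. As in (\ref{G}),
\[
H(\Psi,\tau)-H(x_0,\tau)=-c_0J,\qquad J(u,y,\tau)=|\zeta|^2-\frac{D_0^2}{2c_0}.
\]
Hence $y'=\frac12c_0J_u$ and $u'=-\frac12c_0J_y-x_0'$. This gives
$J'=J_\tau-py'$ with $p=2x_0'/c_0$. For $\Lambda=1+J+py$ we obtain
\[
\Lambda'=J_\tau+p'y,\qquad
J_\tau=-\frac{2x_0'uD_0}{c_0}+\frac{c_0'D_0^2}{2c_0^2}.
\]
Here $x_0'=O(x_0/\tau)$, $c_0'=O(\omega/\tau)$ and
$|D_0|\le2(x_0+|\zeta|)|\zeta|$. Also $p=O(\tau^{-1})$ and $p'=O(\tau^{-2})$,
because $b<4a$. With (\ref{small}) this yields
\[
\Lambda=(1+|\zeta|^2)\bigl(1+O((T/\tau)^\nu)\bigr),\qquad
|\Lambda'|\le\frac C\tau\Bigl(\frac T\tau\Bigr)^\nu(1+|\zeta|^2).
\]
For a large constant $M$, the variation of $\ln\Lambda$ on $[MT,\infty)$ is thus
$O(M^{-\nu})$. So $|\zeta|$ has a finite limit $\rho$, and
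\begin{equation}
1+\rho^2=\bigl(1+|\zeta(MT)|^2\bigr)\bigl(1+O(M^{-\nu})\bigr).
\label{rho}
\end{equation}
In particular, $\rho$ is bounded when $T$ is bounded.

Now fix $M$ and let $T\to\infty$. Then $G(T)=0$. Let
$\bar\varepsilon=\sup_{\tau\ge T}\varepsilon$. On $[T,MT]$ we have
$w=O(\bar\varepsilon\,\omega(T))$, and (\ref{G}) gives $R\le|D|\le R+Cw$. By
(\ref{R}), $R'\ge\omega'(1-C\bar\varepsilon)$ for $\tau>T$. Moreover,
$R'\le\omega'(1+O(\sqrt{\bar\varepsilon}))$ whenever
$R\ge\sqrt{\bar\varepsilon}\,\omega(T)$. Therefore
\[
R(MT)=\omega(MT)-\omega(T)+o(\omega(T)),\qquad
|\Psi(MT)|^2=\omega(MT)-c-|D|\sim\omega(T).
\]
Since $x_0(MT)^2=o(\omega(T))$ and $M$ is arbitrary, (\ref{rho}) gives
$\rho^2\sim\omega(T)$.

\begin{theorem}\label{thAmplitude}
Let the coefficients be (\ref{power}) with $b<3a$. For every solution that is
not autoresonant, the limit $\rho=\lim|\Psi-x_0|$ exists and is finite. As
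$T\to\infty$, $\rho/(\lambda T^a)\to1$ uniformly over all such solutions.
\end{theorem}

\subsection{Survival probability}

Assume (\ref{range}) and $a+b<0$. Let $Y_E(t)$ be the set of initial data of the
solutions lying in $W_E$ at time $t$. Then $\mes Y_E(t)=\frac12w(t)\area W_E$.
For large $t$ these solutions have $G(t)<0$, and so $T>t$.

The sets $Y_E(t)$ shrink to the point $z_*$ as $t\to\infty$. Indeed, by
Lemma~\ref{lemTrap}(ii) they lie in a fixed compact set, and each of their limit
points gives a solution staying in $W_{E'}$ for all large times. By
Theorem~\ref{thLimit} such a limit point is $z_*$.

Let $g$ be a bounded density with compact support, continuous at $z_*$. Take a
disc $B$ containing the support of $g$ and a neighbourhood of $z_*$. Then
\[
\int_{Y_E(t)}g\,dx\,dy=\tfrac12w(t)\,\area W_E\,\bigl(g(z_*)+o(1)\bigr).
\]
By Lemma~\ref{lemUpper}, the rest of the set $B\cap\{T>t\}$ has measure at most
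$\frac12w(t)(A(m)-\area W_E+o(1))$. Letting $E\to E_h$, we obtain the
asymptotics of $\int_{T>t}g\,dx\,dy$.

By Theorem~\ref{thAmplitude}, for each $\theta\in(0,1)$ and all large $r$ the
set $\{\rho>r\}$ lies between the two sets
$\{T>(1\pm\theta)(r/\lambda)^{1/a}\}$, up to the null set $\mathcal A$. This
gives the distribution of $\rho$.

\begin{theorem}\label{thEmission}
Let the coefficients be (\ref{power}) in the range (\ref{range}), with $a+b<0$.
Let $\Psi(\tau_0)$ be random, with a bounded compactly supported density $g$
that is continuous at $z_*$. Then $T<\infty$ almost surely, and as
$t,r\to\infty$,
\begin{align*}
\Pr(T>t)&=\tfrac12A(m)\sqrt{2f\lambda}\,\bigl(g(z_*)+o(1)\bigr)\,t^{(a+b)/2},\\
\Pr(\rho>r)&=\tfrac12A(m)\sqrt{2f\lambda}\,\bigl(g(z_*)+o(1)\bigr)\,
(r/\lambda)^{(a+b)/(2a)} .
\end{align*}
\end{theorem}

Suppose that $g(z_*)>0$. Since $a+b>-1$, the mean emission time is infinite. The
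mean final energy, that is, the expectation of $\rho^2$, is infinite exactly
when $b\ge-5a$.

\section{Conclusions}

For power-law coefficients the existence and the measure of autoresonant
solutions are now determined for all $a,\lambda,f>0$ and all real $b$. The upper
threshold $b=3a$ is never attained, and the lower threshold $b=a-1$ is attained
exactly for $f\ge a\lambda$. Capture and emission are separated by the line
$a+b=0$, on which the measure is finite. This is a special case of formula
(\ref{formula}), which holds for general coefficients. Below that line almost
every trajectory is emitted. The long-lived trajectories concentrate near one
solution, and they produce power tails in the emission time and in the final
amplitude.

All the results concern equation (\ref{main}). They describe an oscillator with
a small drive only as long as the averaging that leads to (\ref{main}) remains
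valid.

\begin{thebibliography}{99}

\bibitem{Veksler} V.~I.~Veksler, A new method of acceleration of relativistic
particles, J. Phys. USSR 9 (1945), 153--158.

\bibitem{McMillan} E.~M.~McMillan, The synchrotron---a proposed high energy
particle accelerator, Phys. Rev. 68 (1945), 143--144.

\bibitem{FajansFriedland} J.~Fajans, L.~Friedland, Autoresonant (nonstationary)
excitation of pendulums, Plutinos, plasmas, and other nonlinear oscillators,
Am. J. Phys. 69 (2001), 1096--1102.

\bibitem{Kalyakin2008} L.~A.~Kalyakin, Asymptotic analysis of autoresonance
models, Russian Math. Surveys 63:5 (2008), 791--857.

\bibitem{Kalyakin2003} L.~A.~Kalyakin, Asymptotic behavior of solutions of
equations of main resonance, Teoret. Mat. Fiz. 137:1 (2003), 142--152.

\bibitem{KalyakinSultanov} L.~A.~Kalyakin, O.~A.~Sultanov, Stability of
autoresonance models, Differ. Equ. 49 (2013), 267--281.

\bibitem{KiselevTarkhanov} O.~Kiselev, N.~Tarkhanov, Scattering of trajectories
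at a separatrix under autoresonance, J. Math. Phys. 55 (2014), 063502.

\bibitem{SultanovPhysD} O.~A.~Sultanov, Autoresonance in oscillating systems
with combined excitation and weak dissipation, Physica D 417 (2021), 132835.

\bibitem{SultanovChirp} O.~A.~Sultanov, Resonances in asymptotically autonomous
systems with a decaying chirped-frequency excitation, arXiv:2103.15882.

\bibitem{Neishtadt1975} A.~I.~Neishtadt, Passage through a separatrix in a
resonance problem with a slowly-varying parameter, J. Appl. Math. Mech. 39
(1975), 594--605.

\bibitem{HenrardLemaitre} J.~Henrard, A.~Lemaitre, A second fundamental model
for resonance, Celestial Mech. 30 (1983), 197--218.

\bibitem{NVA} A.~I.~Neishtadt, A.~A.~Vasiliev, A.~V.~Artemyev, Capture into
resonance and escape from it in a forced nonlinear pendulum, arXiv:1309.6501.

\bibitem{Neishtadt2017} A.~I.~Neishtadt, Averaging method for systems with
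separatrix crossing, arXiv:1705.04347.

\bibitem{Kiselev2018} O.~M.~Kiselev, Emission of autoresonant trajectories and
thresholds of resonant pumping, arXiv:1802.06717.

\bibitem{Kiselev2013} O.~M.~Kiselev, Threshold values of autoresonant pumping,
arXiv:1303.4691.

\bibitem{Markus} L.~Markus, Asymptotically autonomous differential systems, in:
Contributions to the Theory of Nonlinear Oscillations III, Princeton Univ.
Press, 1956, 17--29.

\bibitem{CL} E.~A.~Coddington, N.~Levinson, Theory of Ordinary Differential
Equations, McGraw-Hill, 1955.

\end{thebibliography}

\end{document}
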